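\documentclass{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\def\calM{{\mathcal M}}
\def\calN{{\mathcal N}}
\def\calW{{\mathcal W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The $D$-relations with no proper non-trivial reducts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bodirsky and Macpherson showed that the $D$-relation on a countable dense set of ends of the trivalent tree has no proper non-trivial definable reducts, and that its automorphism group is maximal-closed. We determine all $D$-relations with the first property, and all countable ones with the second. They come from semiregular trees and from generalised Wa\.zewski dendrites, and include $2^{\aleph_0}$ structures which are not $\omega$-categorical. We also find all reducts, of either kind, of every $3$-transitive $D$-relation.
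\end{abstract}

\section{Introduction}

Let $\calM$ be an infinite structure with domain $M$. A second structure $\calN$ on $M$ can be a reduct of $\calM$ in two senses. Following \cite{bm}, we call $\calN$ a {\em definable reduct} if its relations are definable in $\calM$, and a {\em group-reduct} if $\Aut(\calM)\leq\Aut(\calN)$. Throughout, `definable' means `definable without parameters'. A definable reduct is {\em proper} if $\calM$ is not definable in it, and a group-reduct is {\em proper} if the inclusion of groups is strict. A structure is {\em trivial} if it is definable from equality. So a non-trivial $\calM$ has no proper non-trivial group-reducts exactly when $\Aut(\calM)$ is {\em maximal-closed}, that is, maximal among the proper subgroups of $\Sym(M)$ closed under pointwise convergence.

Junker and Ziegler \cite{jz} asked whether a structure which is not $\omega$-categorical must have infinitely many reducts. Bodirsky and Macpherson \cite[Theorem~1.2]{bm} showed that it need not, by exhibiting a $D$-relation with no proper non-trivial reducts of either kind. The purpose of this paper is to find all such $D$-relations.

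By a {\em $D$-set} we mean a set $M$ with at least three elements, carrying a quaternary relation $D$ which satisfies the following axioms of Adeleke and Neumann \cite{an} for all values of the variables.
\begin{enumerate}
\item[(D1)] $D(x,y;z,w)$ implies $D(y,x;z,w)$, $D(x,y;w,z)$ and $D(z,w;x,y)$.
\item[(D2)] $D(x,y;z,w)$ implies $\neg D(x,z;y,w)$.
\item[(D3)] $D(x,y;z,w)$ implies $D(t,y;z,w)$ or $D(x,y;z,t)$.
\item[(D4)] If $z\notin\{x,y\}$ then $D(x,y;z,z)$.
\item[(D5)] If $x,y,z$ are distinct then $D(x,y;z,w)$ for some $w\neq z$.
\end{enumerate}

\begin{example}\label{ex}
(1) {\em Semiregular trees.} Let $3\leq p\leq q\leq\infty$. Take the countable graph-theoretic tree in which every edge joins a vertex of valency $p$ to one of valency $q$, and a countable dense set of its ends. Let $D(x,y;z,w)$ say that the path from $x$ to $y$ misses the path from $z$ to $w$, where paths include their ends. We call the resulting $D$-set $\calM_{p,q}$. The structure studied in \cite{bm} is $\calM_{3,3}$.

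(2) {\em Wa\.zewski trees.} Let $\emptyset\neq S\subseteq\{3,4,\ldots,\infty\}$. Start with a vertex, labelled by an element of $S$ and joined to three leaves, and repeat two operations. The first subdivides an edge by a new vertex with a label from $S$, and attaches a new leaf there. The second attaches a new leaf to a vertex whose valency is less than its label. Arrange that, in the limit, every labelled vertex has valency equal to its label and every label occurs strictly between any two elements. The set of all leaves, with $D$ expressing disjointness of paths, is a $D$-set $\calW_S$. It may be pictured as a countable dense set of end points of the generalised Wa\.zewski dendrite with branching orders $S$ (see \cite{ck,dm}).
\end{example}

These descriptions determine the structures up to isomorphism (Lemma~\ref{unique}). No $\calM_{p,q}$ is $\omega$-categorical, and nor is $\calW_S$ for infinite $S$, since infinitely many distances or valencies can be distinguished. The main theorem makes no assumption of symmetry on $\calM$.

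\begin{theorem}\label{main}
Let $\calM=(M,D)$ be a $D$-set.
\begin{enumerate}
\item[(1)] If $M$ is countable, then $\calM$ has no proper non-trivial group-reducts if and only if it is isomorphic to some $\calM_{p,q}$ or $\calW_S$.
\item[(2)] $\calM$ has no proper non-trivial definable reducts if and only if it is elementarily equivalent to some $\calM_{p,q}$ or $\calW_S$.
\item[(3)] If $\calM$ is $\calM_{p,q}$ or $\calW_S$, then $D$ is definable in every non-trivial group-reduct of $\calM$.
\end{enumerate}
\end{theorem}

Part (3) implies the absence of reducts in both senses at once. It strengthens the theorem of \cite{bm} even for $\calM_{3,3}$, which has $2^{\aleph_0}$ group-reducts up to interdefinability \cite[Proposition~5.3]{bm}. In \cite[Remark~4.2(1)]{bm} it is stated, with details omitted, that $\calM_{p,p}$ has no proper non-trivial group-reducts, and the same is predicted for definable reducts. Part (2) confirms that prediction.

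\begin{corollary}\label{many}
There are $2^{\aleph_0}$ countable structures with one quaternary relation which are not $\omega$-categorical and have no proper non-trivial reducts of either kind. They can be chosen with distinct theories and pairwise non-conjugate automorphism groups.
\end{corollary}

The method also describes reducts when they do exist. In the tree underlying a $D$-set, the vertices between two given elements of $M$ form a linear order, which we call a {\em line}. A {\em congruence} of a linear order is an automorphism-invariant equivalence relation with convex classes.

\begin{theorem}\label{chain}
Let $\calM$ be a $D$-set, of any cardinality, whose automorphism group is $3$-transitive, and let $\Lambda$ be one of its lines. Then $\calM$ has no proper non-trivial definable reducts. The closed subgroups of $\Sym(M)$ containing $\Aut(\calM)$ form a chain, isomorphic to the chain of congruences of $\Lambda$.
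\end{theorem}

Apart from \cite{bm}, the closest earlier result is due to Bodirsky, Jonsson and Pham \cite{bjp}. Their classification of the reducts of the homogeneous binary branching $C$-relation shows that the $\omega$-categorical structure $\calW_{\{3\}}$ has no proper non-trivial reducts. See also \cite{bw} for the use of Jordan groups in studying reducts of treelike structures. Other maximal-closed groups come from projective and affine spaces \cite{br,ks}, from limits of betweenness relations and $D$-relations \cite{abm}, and from Henson digraphs \cite{ak}. The last of these papers gives $2^{\aleph_0}$ examples, all $\omega$-categorical. The point of Corollary~\ref{many} is that both kinds of reduct are excluded without $\omega$-categoricity.

In \cite{bm}, group-reducts are treated through the classification of Jordan groups \cite{am}, and definable reducts by a separate analysis which relies on valency three. We give a single argument, independent of \cite{am}. It uses a first order substitute for Jordan sets, together with Ramsey's theorem. From \cite{bm} we keep two ideas: that cones are Jordan sets, and that $D$ can be recovered from a uniformly definable family of cones.

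Section~\ref{trees} collects facts about trees. Section~\ref{absence} proves Theorem~\ref{main}(3), with the `if' directions of (1) and (2), and Section~\ref{complete} proves the converses. Theorem~\ref{chain} and some applications are in Section~\ref{other}.

\section{Trees, contractions and switches}\label{trees}

By a {\em tree} we mean a set with a ternary betweenness relation, in which every finite subset lies in a finite subset whose betweenness is that of a finite graph-theoretic tree. Statements about finitely many elements can thus be checked in finite trees, and we use such statements freely.

We write $[a,b]$ for the segment from $a$ to $b$, ends included, and $m(a,b,c)$ for the {\em median}, the unique element of $[a,b]\cap[b,c]\cap[a,c]$. A set is {\em convex} if it contains the segment between any two of its elements. The {\em branches} at $a$ are the classes of the equivalence relation $a\notin[b,c]$ on the elements $b,c\neq a$, and their number is the {\em valency} of $a$. The {\em distance} from $a$ to $b$ is $|[a,b]|-1$, and $a,b$ are {\em adjacent} if it is $1$. All infinite valencies and distances are written $\infty$. The {\em hull} of a finite non-empty set is the union of the segments between its elements. The {\em projection} of $a$ to a hull is the unique element of the hull lying on every segment from $a$ to the hull.

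We use the following standard representation; see \cite[Sections~24--26]{an}, and also \cite{eg}. For finite $M$ it is the reconstruction of a tree from its quartets, and in general the tree is the directed union of these finite trees.

\begin{fact}\label{rep}
Let $|M|\geq3$ and let $D$ satisfy (D1)--(D4) on $M$. There is a tree $\overline T=M\cup T$, unique up to isomorphism over $M$, such that $M$ is the set of elements of valency $1$, each element of $T$ is the median of three distinct elements of $M$, and
$$D(x,y;z,w)\iff[x,y]\cap[z,w]=\emptyset.$$
It is interpretable in $(M,D)$ without parameters.
\end{fact}

Elements of $M$ are called {\em points} and elements of $T$ {\em vertices}. An {\em edge} is an unordered pair of adjacent vertices. A {\em cone} at a vertex $v$ is the set of points in a branch at $v$; it is never empty. Axiom (D5) says that no point is adjacent to a vertex. If $x,y,z,w$ are distinct and $D(x,y;z,w)$, we call $(m(x,y,z),m(x,z,w))$ the {\em bridge} of the quadruple. The bridges are exactly the pairs of distinct vertices. Automorphisms of $(M,D)$ act on $\overline T$, and are written on the right.

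A {\em congruence} on $T$ is an equivalence relation with convex classes; here invariance is not part of the definition. It is {\em proper} if it has more than one class. Contracting each class of a congruence $\sim$ gives a tree $M\cup T/{\sim}$, which is the tree of a relation $D_\sim\subseteq D$ satisfying (D1)--(D4). A quadruple of distinct points lies in $D_\sim$ precisely when it lies in $D$ and the two vertices of its bridge are inequivalent. Hence $D_\sim$ determines $\sim$, and $(M,D_\sim)$ is non-trivial exactly when $\sim$ is proper. Two points $x,y$ lie in the same $D_\sim$-cone at a class $\Theta$ if and only if $[x,y]\cap\Theta=\emptyset$.

A {\em half-tree} is a convex subset of $\overline T$ with convex complement. Branches, complements of branches, and unions of chains of half-trees are half-trees. Any family of half-trees gives a congruence, in which two vertices are equivalent if no member of the family contains exactly one of them. For this congruence and distinct $x,y,z,w$,
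\begin{equation}\label{half}
D_\sim(x,y;z,w)\iff\text{some member meets $\{x,y,z,w\}$ in exactly $\{x,y\}$ or $\{z,w\}$.}
\end{equation}
Two further constructions will recur. For a set $P$ of vertices, put $u\sim_Pv$ if $u=v$ or $[u,v]\cap P=\emptyset$. For a set $E$ of edges, put $u\sim_Ev$ if $[u,v]$ contains no edge of $E$. These are congruences, and are proper if $P$, respectively $E$, is non-empty and $|T|>1$.

\begin{definition}
Let $x,y$ lie in different cones $U,V$ at a vertex $v$. A {\em switch} of $x,y$ at $v$ is an automorphism which interchanges $x$ and $y$ and fixes every point outside $U\cup V$. A group $G\leq\Aut(M,D)$ {\em has all switches} if it contains one for every choice of $v,x,y$.
\end{definition}

A switch interchanges the two branches concerned and fixes the rest of $\overline T$ pointwise.

\begin{lemma}\label{switch}
Let $D$ satisfy (D1)--(D4) on $M$.
\begin{enumerate}
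\item[(i)] Suppose that $g\in\Aut(M,D)$ fixes a vertex $v$ and moves a cone $U$ at $v$. Then the permutation equal to $g$ on $U$, to $g^{-1}$ on $U^g$, and to the identity elsewhere is an automorphism.
\item[(ii)] If $(x,y,z)$ and $(y,x,z)$ lie in the same orbit for all distinct points $x,y,z$, then $\Aut(M,D)$ has all switches.
\item[(iii)] Suppose that $G$ has all switches. Let $C\subseteq\overline T$ be a convex set containing a point, and let $x,x'$ be points outside $C$ with $|[x,x']\cap C|\leq1$. Then some element of $G$ fixes $C$ pointwise and maps $x$ to $x'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The tree is obtained by joining its branches at $v$, which gives (i). For (ii), choose $z$ with $v=m(x,y,z)$ and apply (i).

For (iii), assume $x\neq x'$, take a point $z\in C$, and put $v=m(x,x',z)$. If some $c\in C$ lay in the branch at $v$ containing $x$, then $[z,c]\subseteq C$ would contain the distinct elements $v$ and $m(v,c,x)$ of $[x,x']$. The same applies to $x'$. So a switch of $x,x'$ at $v$ fixes $C$ pointwise.
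\end{proof}

\begin{definition}
A $D$-set has {\em type $S$} if all its vertices have valency in $S$, and every valency in $S$ occurs strictly between any two distinct vertices. It has {\em type $(p,q)$} if every branch at every vertex $v$ contains a vertex adjacent to $v$, and the ends of every edge have valencies $p$ and $q$. It is {\em connected} if any two vertices are at finite distance.
\end{definition}

The next lemma is a routine back-and-forth argument; compare \cite[Lemma~2.2]{bm} and \cite[Proposition~6.1]{dm}. In a {\em labelled tree}, each element has a label which determines its valency. The tree of a $D$-set is labelled by valencies.

\begin{lemma}\label{bf}
Let $Z,Z'$ be infinite labelled trees satisfying one of the following conditions.
\begin{enumerate}
\item[(a)] They use the same labels. In each of them, every label occurs in every branch, and every label of valency greater than $1$ occurs strictly between any two distinct elements.
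\item[(b)] They are the trees of connected $D$-sets of type $(p,q)$.
\item[(c)] They are the trees of $\omega$-saturated $D$-sets of type $(p,q)$.
\end{enumerate}
Then the bijections between finite non-empty median-closed subsets of $Z$ and $Z'$ which preserve betweenness, labels and distances form a back-and-forth system.
\end{lemma}
\begin{proof}
Let $b\mapsto b'$ be such a bijection $A\to A'$, let $a\in Z\setminus A$, and let $c$ be the projection of $a$ to the hull of $A$. Both $A\cup\{c\}$ and $A\cup\{c,a\}$ are median-closed, so we add $c$ and then $a$.

If $c\notin A$, it lies strictly between some $b_1,b_2\in A$ with no other element of $A$ between them. We need $c'$ strictly between $b_1'$ and $b_2'$, with the right label and the right distances from them. In case (a) this is immediate. In cases (b) and (c), if $c$ is at finite distance from some $b_i$, walk that distance from $b_i'$; the label is correct because valencies alternate. If both distances are infinite, use saturation in case (c). In case (b), $b_1,b_2$ are then points, and any vertex of the right valency on $[b_1',b_2']$ will do.

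We may now assume that $c\in A$ and that $a$ lies in a branch at $c$ which misses $A$. As $c,c'$ have equal valency, some branch at $c'$ misses $A'$. We need an element of this branch with the right label and the right distance from $c'$. In case (a) it exists by hypothesis. In the other cases it clearly exists if the distance is finite or if one of $a,c$ is a point. The remaining possibility arises only in case (c), where saturation applies.
\end{proof}

Recall that a structure is {\em strongly $\omega$-homogeneous} if finite tuples with the same type lie in the same orbit.

\begin{lemma}\label{unique}
\begin{enumerate}
\item[(i)] A countable $D$-set of type $S$ is isomorphic to $\calW_S$, and a countable connected $D$-set of type $(p,q)$ is isomorphic to $\calM_{p,q}$.
\item[(ii)] Any $D$-set of type $S$ or $(p,q)$ is elementarily equivalent to $\calW_S$ or $\calM_{p,q}$, respectively.
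\item[(iii)] The automorphism groups of $\calW_S$ and $\calM_{p,q}$, and of all strongly $\omega$-homogeneous models of their theories, have all switches.
\item[(iv)] In $\calW_S$ and $\calM_{p,q}$, equality is the only proper automorphism-invariant congruence.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i) and (ii) follow from Lemma~\ref{bf}, since type $(p,q)$ is preserved by elementary extensions. In $\calW_S$ and $\calM_{p,q}$ the maps of that lemma extend to automorphisms. In particular $(x,y,z)$ and $(y,x,z)$ lie in the same orbit whenever $x,y,z$ are distinct. Such triples therefore have the same type in every model of the theory, and Lemma~\ref{switch}(ii) gives (iii).

For (iv), suppose that an invariant congruence identifies distinct vertices $u,v$. In $\calM_{p,q}$ it contracts an edge, hence every edge. In $\calW_S$, the segment $[u,v]$ contains a pair from every orbit on pairs of distinct vertices. In both cases there is only one class.
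\end{proof}

\section{Proof of Theorem~\ref{main} -- absence of reducts}\label{absence}

In this section $(M,D)$ is a $D$-set of any cardinality, and $G\leq\Aut(M,D)$ has all switches. We prove the following general statement.

\begin{proposition}\label{key}
Let $\calN$ be a non-trivial structure on $M$ with $G\leq\Aut(\calN)$. Then $D_\sim$ is definable in $\calN$ for some proper congruence $\sim$.
\end{proposition}

We first show that it is enough to define any non-degenerate part of $D$.

\begin{lemma}\label{theta}
Let $\theta\subseteq D$ be a non-empty $G$-invariant set of quadruples of distinct points. There is a proper congruence $\sim$ such that $D_\sim$ contains $\theta$ and is definable in $(M,\theta)$.
\end{lemma}
\begin{proof}
Suppose that $\theta(x,y;z,t)$, and put $v=m(x,z,t)$. Then
\begin{equation}\label{move}
\theta(x,y;z',t')\quad\text{whenever}\quad m(x,z',t')=v.
\end{equation}
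Indeed, let $C$ consist of $v$ and the branch at $v$ containing $x$ and $y$. By Lemma~\ref{switch}(iii) we can move $z$ to $z'$ while fixing $C$. We can then move the image of $t$ to $t'$ while fixing both $C$ and the branch containing $z'$.

Fix distinct points $x,y,z$ and put $u=m(x,y,z)$. Let $P$ be the set of vertices $m(x,z,t)$ with $\theta(x,y;z,t)$. These lie strictly between $u$ and $z$. For $v\in P$ let $B_v$ be the complement of the branch at $v$ containing $x$. The $B_v$ form a chain, so their union $B_{xyz}$ is a (possibly empty) half-tree. We claim that a point $w$ lies in $B_{xyz}$ if and only if
\begin{equation}\label{formula}
\theta(x,y;z,w)\ \vee\ \exists t\,\big(\theta(x,y;z,t)\wedge\theta(x,y;t,w)\big).
\end{equation}

Suppose that $w\in B_v$, where $v=m(x,z,t)$ and $\theta(x,y;z,t)$. The cone at $v$ containing $w$ omits $x$, and omits $z$ or $t$. So (\ref{move}) gives (\ref{formula}). Conversely, the first disjunct of (\ref{formula}) clearly puts $w$ in $B_{xyz}$. If $t$ witnesses the second, then $v=m(x,z,t)$ and $v'=m(x,t,w)$ both lie strictly between $u$ and $t$. If $v\in[u,v']$ then $w\in B_v$. Otherwise $v'=m(x,z,w)$, and the first disjunct holds by (\ref{move}).

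Let $\sim$ be the congruence given by all the half-trees $B_{xyz}$. By (\ref{half}) and (\ref{formula}), $D_\sim$ is definable from $\theta$. If $\theta(x,y;z,w)$, then $B_{xyz}$ contains $z,w$ and omits $x,y$. So $\theta\subseteq D_\sim$, and in particular $\sim$ is proper.
\end{proof}

{\em Proof of Proposition~\ref{key}.}
Call $X\subseteq M$ a {\em module} if all its elements have the same type in $\calN$ over $M\setminus X$. (The name is borrowed from modular decomposition of graphs.) Singletons are modules, and $G$ permutes the modules. By Lemma~\ref{switch}(iii), a union of some but not all of the cones at a vertex is a module.

As with Jordan sets, a union of modules with a common point is a module. So for finite $A\subset M$, the maximal modules disjoint from $A$ partition $M\setminus A$. We call them the {\em $A$-components}. A cone is {\em $A$-free} if it is disjoint from $A$, and then it lies in a single $A$-component.

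\begin{claim}\label{ck}
There is $k\geq2$ such that $M\setminus A$ is not a module for any $A$ of size $k$.
\end{claim}
\begin{proof}
By Lemma~\ref{switch}(iii), $G$ is $2$-transitive. As $\calN$ is non-trivial, there is a greatest $k\geq2$ such that all $k$-tuples of distinct points have the same type. One can pass between any two $(k+1)$-tuples of distinct points by changing one entry at a time, keeping the entries distinct. So two such tuples which differ in only one entry have different types. Thus, for some formula $\phi$, some $k$-tuple $\bar a$ of distinct points satisfies
$$\exists x,x'\notin\bar a\ \big(\phi(x,\bar a)\wedge\neg\phi(x',\bar a)\big).$$
By the choice of $k$, every $k$-tuple of distinct points satisfies this formula.
\end{proof}

\begin{claim}\label{convex}
If an $A$-component $V$ meets two cones at a vertex $v$, then it contains every $A$-free cone at $v$.
\end{claim}
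\begin{proof}
Otherwise some $A$-free cone $U$ at $v$ is disjoint from $V$. Let $U',U''$ be distinct cones at $v$ which meet $V$, and let $g\in G$ be a switch interchanging $U$ and $U'$. The module $V^g$ is contained in $U\cup V$, so misses $A$, and it meets $V$ inside $U''$. Hence $V^g\subseteq V$. But $V^g$ meets $U$, a contradiction.
\end{proof}

For distinct points $x,y,z,w$, write $xz\,\|\,yw$ if there are disjoint modules $X,Y$ with $x,z\in X$ and $y,w\in Y$. The next claim is the main step.

\begin{claim}\label{sep}
There are distinct points $x,y,z,w$ for which $xz\,\|\,yw$ fails.
\end{claim}
\begin{proof}
Suppose not. For a finite set $A$ and distinct $y,w\in A$, say that $y,w$ are {\em linked in $A$} if all the $A$-free cones at vertices of $[y,w]$ lie in one $A$-component. We first prove the following.

\smallskip
$(*)$ If $y,w$ are distinct points and $F\subset M\setminus\{y,w\}$ is finite, there is a partition $F=F_1\cup F_2$ such that $y,w$ are linked in $\{y,w\}\cup F'$ whenever $F'\subseteq F_1$ or $F'\subseteq F_2$.
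\smallskip

Order the vertices of $[y,w]$ from $y$ to $w$. By (D5) there is no first or last one. Take any $u<v$ such that all the vertices $m(y,w,t)$ with $t\in F$ lie strictly between $u$ and $v$. Choose points $x,z$ with $m(y,w,x)=u$ and $m(y,w,z)=v$. By supposition there are disjoint modules $X\ni x,z$ and $Y\ni y,w$. Put $F_1=F\setminus X$ and $F_2=F\cap X$.

Let $g\in G$ be the product of a switch of $x,y$ at $u$ and a switch of $z,w$ at $v$. It fixes $F$ pointwise. Both $X$ and $Y^g$ are modules containing $x$ and $z$. The first misses $\{y,w\}\cup F_1$, and the second misses $\{y,w\}\cup F_2$. So if $A=\{y,w\}\cup F'$ with $F'$ as in $(*)$, then $x,z$ lie in one $A$-component. By Claim~\ref{convex}, this component contains all the $A$-free cones at vertices of $[u,v]$.

The partition depends on $u,v$. However, the segments $[u,v]$ form a directed family covering the vertices of $[y,w]$, and $F$ has only finitely many partitions. So one partition occurs cofinally, and it satisfies $(*)$.

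Now take $k$ as in Claim~\ref{ck}, and an infinite sequence of distinct points. Each $k$-subset $A$ of the sequence gives a graph on $\{1,\ldots,k\}$, in which $r,s$ are joined if the $r$th and $s$th elements of $A$ are linked in $A$. By Ramsey's theorem we may assume that this is always the same graph $\Gamma$.

We show that $\Gamma$ is connected. Write an initial part of the sequence as $I_1,y,I_2,w,I_3$, where each block $I_j$ has $2k$ terms, and apply $(*)$ with $F=I_1\cup I_2\cup I_3$. Each block has at least $k$ terms in $F_1$ or in $F_2$, and the same $F_i$ serves for two of the blocks. Form $k$-sets from $y$, $w$ and elements of $F_i$ in those two blocks. If the blocks are $I_2,I_3$, we find that $1$ is joined to every other element of $\Gamma$. If they are $I_1,I_2$, then $k$ is joined to every other element. If they are $I_1,I_3$, then $r$ is joined to $r+1$ for every $r<k$. In each case $\Gamma$ is connected.

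Finally, let $A$ be any $k$-subset of the sequence. For distinct $y,w\in A$, all but finitely many vertices of $[y,w]$ carry an $A$-free cone. So each linked pair determines an $A$-component. Linked pairs $y,w$ and $y,w'$ determine the same component, since $[y,w]\cap[y,w']$ is infinite. As $\Gamma$ is connected, all linked pairs determine one component $V$, and their segments cover the hull of $A$. Every point outside $A$ lies in an $A$-free cone at its projection to this hull. Hence $V=M\setminus A$, contrary to Claim~\ref{ck}.
\end{proof}

\begin{claim}\label{deftheta}
Some non-empty set $\theta\subseteq D$ of quadruples of distinct points is definable in $\calN$.
\end{claim}
\begin{proof}
Let $x,y,z,w$ be distinct, and let $X$ be the union of the cones at $m(x,y,z)$ containing $x$ and $z$. Both $X$ and its complement are modules. So if $xz\,\|\,yw$ fails then $w\in X$, that is,
\begin{equation}\label{alt}
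D(x,y;z,w)\vee D(x,w;y,z).
\end{equation}
By Claim~\ref{sep} there are distinct $a,b,c,e$ for which $ac\,\|\,be$ fails. Exchanging $b$ and $e$ if necessary, we have $D(a,b;c,e)$.

The pairs $(X,Y)$ of disjoint subsets of $M$ with $a,c\in X$ and $b,e\in Y$ form a compact subspace of $2^M\times2^M$. For each pair, one of $X,Y$ is not a module. This is witnessed by a formula, two points inside that set, and finitely many parameters outside it. The pairs with a given witness form an open set. So there are a finite set $F\supseteq\{a,b,c,e\}$ of points and a finite set $\Phi$ of formulas which supply a witness for every pair.

Let $\psi(x,y,z,w)$ say that the map $(a,b,c,e)\mapsto(x,y,z,w)$ extends to an injection $F\to M$ preserving the formulas in $\Phi$ and their negations. This is first order in $\calN$. It implies that $x,y,z,w$ are distinct and that $xz\,\|\,yw$ fails, since otherwise the preimages in $F$ of the two modules would be a pair with no witness from $F$ and $\Phi$.

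Let $\theta(x,y;z,w)$ be $\psi(x,y,z,w)\wedge\psi(x,y,w,z)$. By (D1) and (D2), $D$ holds for at most one of the three pairings of four distinct points. So two applications of (\ref{alt}) give $\theta\subseteq D$. Also $\theta(a,b;c,e)$ holds, because a switch of $c,e$ at $m(a,c,e)$ fixes $a$ and $b$.
\end{proof}

The proposition follows from Claim~\ref{deftheta} and Lemma~\ref{theta}. \hfill$\Box$

\medskip
{\em Proof of Theorem~\ref{main}(3), and of the `if' directions of (1) and (2).}
Let $\calM$ be $\calM_{p,q}$ or $\calW_S$, and let $\calN$ be a non-trivial group-reduct. By Lemma~\ref{unique}(iii), Proposition~\ref{key} applies with $G=\Aut(\calM)$. The resulting congruence is $G$-invariant, so it is equality by Lemma~\ref{unique}(iv). Thus $D$ is definable in $\calN$. This proves (3), and shows that $\calM$ has no proper non-trivial reducts of either kind.

Having no proper non-trivial definable reducts means that, for each formula $\phi$, either $\phi$ is equivalent to a formula of pure equality or $D$ is equivalent to a formula built from $\phi$ and equality. This depends only on the theory. \hfill$\Box$

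\medskip
{\em Proof of Corollary~\ref{many}.}
Take the structures $\calW_S$, with $S$ an infinite set of integers greater than $2$. The theory of $\calW_S$ determines $S$. So does the automorphism group as a permutation group. Indeed, as it has all switches, distinct points satisfy $D(x,y;z,w)$ if and only if the group induces the transposition $(x\,y)$ but not $(y\,z)$ on $\{x,y,z,w\}$. \hfill$\Box$

\section{Proof of Theorem~\ref{main} -- completeness of the list}\label{complete}

Let $\calM=(M,D)$ be a $D$-set and $G=\Aut(\calM)$. Both converses rest on the following restrictions on a contraction which creates no new automorphisms.

\begin{lemma}\label{rigid}
Let $\sim$ be a congruence with $\Aut(M,D_\sim)=G$.
\begin{enumerate}
\item[(i)] Let $x,z$ be points such that $[x,z]$ contains two vertices of a class $\Theta$. Then no element of $G$ fixes $\Theta$ and maps the $D_\sim$-cone at $\Theta$ containing $x$ to the one containing $z$.
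\item[(ii)] If $u\in T$, $g\in G$ and $u^g\sim u$, then $u^g=u$.
\item[(iii)] If $G$ has all switches with respect to $D_\sim$, then $\sim$ is equality.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $\sim$ is $G$-invariant.

(i) Suppose that $g$ is such an element. Take distinct $u,v\in\Theta$ with $x,u,v,z$ in this order on $[x,z]$, and points $y,w$ with $m(x,z,y)=u$ and $m(x,z,w)=v$. Since $[z,x^g]$ misses $\Theta$, the points $z$ and $x^g$ lie in the same cone at $v$. Hence $D(x,y;x^g,w)$. These four points lie in different $D_\sim$-cones at $\Theta$. By Lemma~\ref{switch}(i) for $D_\sim$, some element of $G$ interchanges $x,x^g$ and fixes $y,w$. This contradicts (D1) and (D2).

(ii) Suppose that $u^g\neq u$. Choose a point $x$ in a branch at $u$ containing neither $u^g$ nor $u^{g^{-1}}$. Then $u\in[x,u^g]$ and $u^g\in[u,x^g]$, so $u$ and $u^g$ lie on $[x,x^g]$. As $g$ fixes the class of $u$, this contradicts (i).

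(iii) Any two vertices lie on a segment between points, so this follows from (i).
\end{proof}

{\em Proof of the `only if' direction of Theorem~\ref{main}(1).}
Suppose that $M$ is countable and $G$ is maximal-closed. For distinct points $x,z$ there are further points $y,w$ with $D(x,y;z,w)$, so $G$ contains no transposition. It follows that $G$ is transitive, since otherwise it would equal the setwise stabiliser of one of its orbits. Also, some $g\in G$ moves some vertex $u$: if $x^g\neq x$, then $g$ cannot fix two vertices of $[x,x^g]$.

For every proper $G$-invariant congruence $\sim$, maximality gives $\Aut(M,D_\sim)=G$. By Lemma~\ref{rigid}(ii), no such congruence identifies $u$ with $u^g$. So by Zorn's lemma there is a maximal proper $G$-invariant congruence $\sim$. Put $Y=T/{\sim}$. Then equality is the only proper $G$-invariant congruence on $Y$.

As $G$ contains no transposition, each element of $Y$ is adjacent in $M\cup Y$ to at most one point. Label it by its valency in $M\cup Y$ and by whether there is such a point. One of the following holds.
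\begin{enumerate}
\item[(a)] $Y$ has no edges. If $P$ is the non-empty set of elements with a given label, then $\sim_P$ is equality. So every label occurs strictly between any two distinct elements of $Y$.
\item[(b)] $Y$ has an edge. Being at finite distance is then an invariant congruence other than equality, so $Y$ is a graph-theoretic tree. If $E$ is an orbit on edges then $\sim_E$ is equality, so $E$ contains every edge. In particular all edges carry the same pair of labels.
\end{enumerate}

Suppose first that no point is adjacent to an element of $Y$. Then $(M,D_\sim)$ is a $D$-set, and by Lemma~\ref{unique}(i) it is isomorphic to some $\calW_S$ or $\calM_{p,q}$. By Lemmas~\ref{unique}(iii) and~\ref{rigid}(iii), $D=D_\sim$, as required.

Otherwise, by transitivity, every point is adjacent to an element of $Y$. Then every automorphism of the labelled tree $Y$ extends to $M\cup Y$. The automorphisms of $Y$ fixing an element $\Theta$ are transitive on the branches of $Y$ at $\Theta$: this is clear in case (b), and follows from Lemma~\ref{bf}(a) in case (a). So $G_\Theta$ is transitive on the $D_\sim$-cones at $\Theta$, apart from at most one singleton.

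Since (D5) holds for $D$ and fails for $D_\sim$, some class $\Theta$ contains distinct vertices. Take a quadruple $(x,y,z,w)$ with these vertices as its bridge. Its entries lie in four different $D_\sim$-cones at $\Theta$, and we may assume that those containing $x$ and $z$ are not singletons. This contradicts Lemma~\ref{rigid}(i). \hfill$\Box$

\medskip
{\em Proof of the `only if' direction of Theorem~\ref{main}(2).}
Call a $D$-set {\em good} if it is $\omega$-saturated, strongly $\omega$-homogeneous, and has no proper non-trivial definable reducts. Every structure has an elementary extension with the first two properties (see \cite[Chapter~10]{hodges}). So by Lemma~\ref{unique}(ii) it suffices to show that a good $D$-set $\calM$ has type $S$ or $(p,q)$. In a good $D$-set, vertices or edges with the same first order type lie in the same orbit.

\begin{claim}\label{good}
Let $\sim$ be a proper definable congruence of a good $D$-set. Then its classes are finite, and $(M,D_\sim)$ is a good $D$-set. If $(M,D_\sim)$ has type $S$ or $(p,q)$, then $\sim$ is equality.
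\end{claim}
\begin{proof}
The relations $D$ and $D_\sim$ are interdefinable, so Lemma~\ref{rigid} applies. If some class is infinite, then any finite set of formulas fails to distinguish some two of its elements. By saturation there are then distinct equivalent vertices with the same type, contrary to Lemma~\ref{rigid}(ii). So the classes are finite. A segment from a point to a vertex therefore remains infinite after contraction, which gives (D5) for $D_\sim$. Goodness is preserved by interdefinability. The last assertion follows from Lemma~\ref{unique}(ii),(iii) and Lemma~\ref{rigid}(iii).
\end{proof}

{\em Case 1: there are no edges.}
Let $P$ be a non-empty definable set of vertices. The classes of $\sim_P$ are finite and convex, hence singletons. So $P$ has an element strictly between any two distinct vertices. Apply this to the set of vertices of valency $n$, and to the set of vertices of valency at least $n$, whenever these are non-empty. Using saturation for the valency $\infty$, we see that $\calM$ has type $S$, where $S$ is its set of vertex valencies.

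\smallskip
{\em Case 2: every branch at every vertex $v$ contains a vertex adjacent to $v$.}
Every non-empty definable set $E$ of edges contains two edges with a common vertex. For otherwise each vertex lies on at least two edges outside $E$, and $\sim_E$ has infinite classes. Apply this to an atom of any finite Boolean algebra of definable sets of edges. By saturation, two distinct edges with a common vertex have the same type. Hence some $g\in G$ moves some vertex $u$ by distance $1$ or $2$.

By Lemma~\ref{rigid}(ii) applied to $\sim_E$, every non-empty definable set $E$ of edges contains an edge of $[u,u^g]$. So there is a minimal such set $E$, and it is a single orbit. As the classes of $\sim_E$ are finite, every branch at a class contains an adjacent class, and adjacent classes are joined by an edge of $E$. Thus $G$ is transitive on the edges of the contracted tree, and $(M,D_{\sim_E})$ has type $(p,q)$ for some $p,q$. By Claim~\ref{good}, it equals $\calM$.

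\smallskip
{\em Case 3: neither of the above holds.}
Consider the family of all branches, at any vertex $v$, which contain no vertex adjacent to $v$. It gives a proper definable congruence $\sim$, and adjacent vertices are equivalent. If two classes were adjacent in the contracted tree then, being finite, they would be joined by an edge, which is impossible. So $(M,D_\sim)$ is a good $D$-set with no edges. By Case 1 it has type $S$, and by Claim~\ref{good}, $\sim$ is equality. This is a contradiction, since $\calM$ has an edge. \hfill$\Box$

\section{Further examples: $3$-transitive $D$-sets}\label{other}

{\em Proof of Theorem~\ref{chain}.}
Put $G=\Aut(\calM)$. By Lemma~\ref{switch}(ii), $G$ has all switches, and by $3$-transitivity it is transitive on $T\times M$. So all vertices have the same valency $p$, and $\calM$ has type $(p,p)$ or $\{p\}$ according as there is an edge or not. The assertion on definable reducts follows from Lemma~\ref{unique}(ii) and Theorem~\ref{main}(2).

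If $\sim$ is a proper $G$-invariant congruence, then $(M,D_\sim)$ is again a $D$-set. Indeed, if one point were adjacent to a class, then every point would be adjacent to every class. We shall show that the closed supergroups of $G$ are the groups $\Aut(M,D_\sim)$, with $\sim$ invariant. Let $\Lambda$ be the line between points $a$ and $b$, ordered from $a$ to $b$. The group $G_{a,b}$ is transitive on $\Lambda$.

\begin{claim}\label{lift}
Let $\sim$ be a $G$-invariant congruence and $\pi$ an order automorphism of $\Lambda/{\sim}$. Then $\pi$ is induced by some $g\in G_{a,b}$ which fixes every point $c\neq a,b$ such that $\pi$ fixes the class of $m(a,b,c)$.
\end{claim}
\begin{proof}
For each class $I$ of $\Lambda$ choose $g_I\in G_{a,b}$ mapping $I$ to $I^\pi$, with $g_I=1$ if $I^\pi=I$. Let $g$ fix $a,b$ and agree with $g_I$ on all $c\in\overline T$ with $m(a,b,c)\in I$. Then $g$ preserves the order of $\Lambda$, and maps the part of the tree attached at each $v\in\Lambda$ isomorphically to the part attached at $v^g$. So $g\in G$.
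\end{proof}

\begin{claim}\label{restrict}
The congruences of $\Lambda$ form a chain, and restriction to $\Lambda$ is an order isomorphism onto this chain from the set of $G$-invariant congruences on $T$.
\end{claim}
\begin{proof}
The first assertion is classical \cite{holland}, and we recall the argument. If $\approx$ and $\approx'$ are incomparable, then by transitivity there are $u,v,u'\in\Lambda$ with $u\approx v\not\approx'u$ and $u'\approx'v\not\approx u'$. Convexity forces $u$ and $u'$ to lie on opposite sides of $v$. An automorphism taking $u$ to $v$ takes $v$ to an element with the same properties as $u$, but on the side of $u'$. This is a contradiction.

By Claim~\ref{lift}, $G_{a,b}$ induces $\Aut(\Lambda)$, so restrictions are congruences of $\Lambda$. Since $G$ can move any two vertices into $\Lambda$, restriction is an order embedding.

Now let $\approx$ be a congruence of $\Lambda$. An element of $G$ interchanging $a$ and $b$ induces an order automorphism of the chain of congruences whose square is trivial, so it fixes $\approx$. Moreover, if $u,v,u^g,v^g\in\Lambda$ with $u\neq v$ and $g\in G$, then by Lemma~\ref{switch}(iii) we can move $\{a^g,b^g\}$ to $\{a,b\}$ while fixing $u^g$ and $v^g$. Hence $u\approx v$ if and only if $u^g\approx v^g$. So the union $\sim$ of the $G$-translates of $\approx$ restricts to a translate of $\approx$ on every line. It is transitive: if $u\sim v\sim w$ then $u\sim m(u,v,w)\sim w$, and these last three vertices lie on a line. Thus $\sim$ is an invariant congruence extending $\approx$.
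\end{proof}

\begin{claim}\label{super}
Every closed group $H$ with $G\leq H\leq\Sym(M)$ is $\Aut(M,D_\sim)$ for some $G$-invariant congruence $\sim$.
\end{claim}
\begin{proof}
If $H=\Sym(M)$, take the congruence with one class. Otherwise let $\theta$ be the set of quadruples of distinct points whose $H$-orbit is contained in $D$. It is non-empty, by Proposition~\ref{key} applied to the structure whose relations are the orbits of $H$. Lemma~\ref{theta} gives a proper congruence $\sim$ such that $D_\sim$ is $H$-invariant and contains $\theta$. If $\sim$ is equality then $H=G$, so assume that it is not.

Let $\Theta$ be a class and $\Omega$ the set of $D_\sim$-cones at $\Theta$. Points in the same member of $\Omega$ lie in the same cone at every $u\in\Theta$, and points from three different members have their median in $\Theta$. So, by choosing representatives, $D$ induces a well-defined relation on $\Omega$, whose tree has vertex set $\Theta$. As $G$ is transitive on $T\times M$ and $\sim$ is not equality, there is a vertex of $\Theta$ strictly between any $u\in\Theta$ and any point. Hence $\Omega$ is a $D$-set. The group induced on it by $G_\Theta$ has all switches.

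We assert that $H_\Theta$ is $k$-transitive on $\Omega$ for every $k$. If not, Proposition~\ref{key} gives a quadruple of distinct members of $\Omega$ whose $H_\Theta$-orbit lies in the induced relation. Since $H=H_\Theta G$, representatives of these members form a quadruple in $\theta\subseteq D_\sim$. This is impossible, as its bridge lies in $\Theta$.

Next, let $F\subset\Omega$ be finite with $|F|\geq2$. Let $K$ be the subgroup of $H_\Theta$ fixing $\bigcup F$ pointwise. It is normal in the subgroup of $H_\Theta$ stabilising each member of $F$, which is $2$-transitive on $\Omega\setminus F$. By (D5) for $\Omega$, some vertex of $\Theta$ has two cones missing $\bigcup F$, so $K$ contains a switch acting non-trivially on $\Omega$. Hence $K$ is transitive on $\Omega\setminus F$. By Lemma~\ref{switch}(iii), the pointwise stabiliser in $G_\Theta$ of $M\setminus U$ is transitive on $U$, for each $U\in\Omega$. Therefore $K$ is transitive on $M\setminus\bigcup F$.

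Finally we show, by induction on $|A|$, that every $f\in\Aut(M,D_\sim)$ agrees with an element of $H$ on every finite set $A$. This holds for $|A|\leq3$. For the inductive step, assume that $|A|\geq3$, that $f$ fixes $A$ pointwise, and that $x\notin A$. Let $\Theta$ be the projection of $x$ to the hull of $A$ in the contracted tree. It lies between two points of $A$, which we may take as $a,b$. Apply Claim~\ref{lift} to the automorphism of $\Lambda/{\sim}$ induced by $f$. We obtain $g\in G$ fixing $A$ pointwise such that $fg^{-1}$ fixes $\Theta$. Both $x$ and $x^{fg^{-1}}$ lie outside the $D_\sim$-cones at $\Theta$ which meet $A$. By the last paragraph, some $h\in H$ fixes $A$ pointwise and maps $x$ to $x^{fg^{-1}}$. Then $hg$ agrees with $f$ on $A\cup\{x\}$. As $H$ is closed, $H=\Aut(M,D_\sim)$.
\end{proof}

It remains to compare the groups. Let ${\sim}\subsetneq{\sim'}$ be $G$-invariant congruences. By Claim~\ref{lift}, $\sim'$ induces a congruence of the linear order $\Lambda/{\sim}$. By Claim~\ref{restrict} for $(M,D_\sim)$, this extends to an $\Aut(M,D_\sim)$-invariant congruence on $T/{\sim}$. The extension is $G$-invariant, so it is the congruence induced by $\sim'$. Hence $\Aut(M,D_\sim)\leq\Aut(M,D_{\sim'})$. The inclusion is strict by Lemma~\ref{rigid}(ii) for $(M,D_\sim)$, since $G$ is transitive on vertices. \hfill$\Box$

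\begin{remark}
\begin{enumerate}
\item Let $K$ be a field with a non-trivial valuation $v$. Its projective line is a $D$-set in which distinct points satisfy $D(x,y;z,w)$ when
$$v\left(\frac{(x-y)(z-w)}{(x-z)(y-w)}\right)>0$$
(see \cite[Theorem~30.4]{an}). The group $\PGL(2,K)$ acts $3$-transitively, and the lines are ordered as the value group. By Theorem~\ref{chain}, none of these structures has a proper non-trivial definable reduct.

\item In (1), a congruence of a line is invariant under translations, so its classes are the cosets of a convex subgroup. Hence the automorphism group is maximal-closed whenever $v$ has rank one. If the value group is ${\mathbb Z}^{n+1}$, ordered lexicographically, every convex subgroup gives a congruence. So for each $n$ there is a countable structure with exactly $n$ proper non-trivial group-reducts (counted by their groups) and no proper non-trivial definable reducts.

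\item The countable saturated model of the theory of $\calM_{3,3}$ is $3$-transitive, and its lines consist of densely many copies of ${\mathbb Z}$. It therefore has exactly one proper non-trivial group-reduct, obtained by identifying vertices at finite distance. This is the relation anticipated in \cite[Remark~4.2(2)]{bm}.
\end{enumerate}
\end{remark}

Valued fields of rank one give many uncountable $D$-sets with maximal-closed automorphism groups, and Theorem~\ref{main}(1) does not cover these. By Proposition~\ref{key}, in any cardinality it is sufficient that the group has all switches and that equality is the only proper invariant congruence. For countable $D$-sets we have shown that this is also necessary.

\begin{question}
Is this condition necessary for uncountable $D$-sets?
\end{question}

\end{document}
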